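\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{defi}[theor]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[theor]{Remarks}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cH}{{\mathcal H}}
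\newcommand{\cO}{{\mathcal O}}
\newcommand{\oQ}{\overline{\QQ}}
\newcommand{\ol}{\overline}
\newcommand{\lo}{\longrightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Reel}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Tame regulators and unlikely relations between higher Chow cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article contains three results on families of higher Chow cycles in $\CH^p(X,m)$, $m\geq 2$, over a base of any dimension.

$1)$ The zero locus of the real regulator of an admissible normal function of weight at most $-3$ is algebraic. So is the torsion locus, isolated points included.

$2)$ Let $p\leq m$ or $p>\dim X$. Finitely many cycles whose Abel--Jacobi images are independent in one fibre remain independent in every fibre outside a proper Zariski closed subset. This proves the motivic form of the Zilber--Pink conjecture for linear relations between such cycles. The range includes Milnor symbols, and every $p$ for curves and surfaces.

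$3)$ As an application, the $g$ natural symbols on a multi-parameter family of genus $g$ curves of Liu and de Jeu are independent in $K_2$ away from a hypersurface of parameters.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Higher normal functions}
Throughout, $m\geq 2$ is an integer and higher Chow groups have rational coefficients. Let $S$ be a smooth connected complex quasi-projective variety and $f:\cX\to S$ a smooth projective morphism of relative dimension $n$. The variation of Hodge structures
$$\VV:=R^{2p-m-1}f_*\QQ(p)$$
has weight $-m-1$. A cycle $\xi\in\CH^p(\cX,m)$ restricts to a cycle $\xi_s$ on each fibre $X_s$, with Abel--Jacobi image
$$\AJ(\xi_s)\in \VV_{s,\CC}/(F^0+\VV_{s,\QQ})\;.$$
The map $s\mapsto\AJ(\xi_s)$ is the \emph{higher normal function} of $\xi$.

The normal functions of a finite dimensional space $\Xi$ of cycles are encoded by an exact sequence
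\begin{equation}\label{ext}
0\lo\VV\lo\EE\lo\Xi\lo 0\;.
\end{equation}
By an \emph{extension} we mean any such sequence of admissible graded-polarizable variations of mixed $\QQ$-Hodge structures, where the monodromy preserves a lattice, $\VV$ is pure of weight $-m-1$, and $\Xi$ is constant of type $(0,0)$. The normal function of $a\in\Xi$ vanishes at $s$ exactly when $a$ has a rational lift in $F^0\EE_s$. For $a\in\Xi_\RR$ we set
$$Z_a:=\{s\in S\;|\; a \textnormal{ has a lift in } \EE_{s,\RR}\cap F^0\}\;.$$
This is the zero locus of the real regulator of $a$.

\subsection{Tame geometry of the real regulator}
The zero locus of an admissible normal function with \emph{integral} coefficients is algebraic, by Brosnan--Pearlstein \cite{BP}; see also \cite{Schnell}. With rational coefficients one gets the torsion locus, which is a priori only a countable union of algebraic subvarieties. In weights $-1$ and $-2$ it can be Zariski dense and proper: think of a section of an elliptic surface, or of the roots of unity in $\G_m$. In lower weights this does not happen.

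\begin{theor}\label{tame}
Let $\EE$ be an extension on a smooth connected locally closed subvariety $S\subset\PP^M_\CC$.
\begin{itemize}
\item[(1)] For every $a\in\Xi_\RR$ the set $Z_a$ is a closed algebraic subvariety of $S$. Along $Z_a$ the real lift of $a$ to $F^0$ is unique and flat.
\item[(2)] The sum of the degrees of the irreducible components of $Z_a$ is bounded independently of $a$.
\item[(3)] For $a\in\Xi$, the locus where the normal function of $a$ vanishes is a union of connected components of $Z_a$. In particular it is algebraic.
\end{itemize}
\end{theor}

Although $Z_a$ is defined by real equations, Griffiths transversality forces it to be complex analytic. We then combine the definability of the Hodge filtration with the o-minimal Chow theorem \cite{PS}. This route to algebraicity is due to Bakker, Klingler and Tsimerman \cite{BKT}, and was extended to mixed variations in \cite{BBKT}.

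\subsection{Unlikely relations between higher Chow cycles}
Suppose now that $\dim\Xi>1$. A relation between the cycles in a fibre can have arbitrary coefficients, so the locus of relations is again a countable union. Such a relation imposes $\dim \VV_\CC/F^0$ conditions on the periods, whereas the derivative of a normal function along its zero locus is confined to the smaller space $F^{-1}/F^0$. It is therefore an atypical intersection. The Zilber--Pink conjecture for variations of mixed Hodge structures \cite{Kl} predicts that finitely many subvarieties account for all such relations. Our main result proves this for the relations which hold in the Chow groups.

\begin{theor}\label{main}
Assume that $p\leq m$ or $p>n$, and let $\Xi\subset\CH^p(\cX,m)$ be a finite dimensional subspace. There is a finite partition of $S$ into smooth connected locally closed subvarieties with the following property: if $\xi\in\Xi$ and $\xi_s=0$ for one point $s$, then the normal function of $\xi$ vanishes identically on the stratum containing $s$.
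\end{theor}

\begin{cor}\label{specialization}
Assume moreover that $\xi\mapsto\AJ(\xi_{s_0})$ is injective on $\Xi$ for one $s_0\in S(\CC)$. Then $\Xi\to\CH^p(X_s,m)$ is injective for all $s$ in a dense Zariski open subset of $S$.
\end{cor}

Let us compare with earlier work. For sections of an abelian scheme over a curve, Silverman's specialization theorem \cite{Si} bounds the height of the exceptional points. The analogue for units is in \cite{BMZ}. In both cases the exceptional set is usually infinite. Atypical loci of \emph{positive} period dimension are controlled by the geometric Zilber--Pink theorems \cite{BKU}, \cite{BU}; see \cite{KT} for torsion loci and \cite{Kh} for mixed Hodge loci. These theorems leave the isolated points untouched. Isolated points can be handled when the ambient space is an algebraic group scheme, as in the relative Manin--Mumford theorem \cite{GH}, but the Jacobians of $\VV$ are not of this kind. For general families, \cite{BBU} shows that algebraic Hodge generic points are dense, and \cite{Te} studies the motivic exceptional locus. Theorem \ref{main} treats all isolated points, with no restriction on $\dim S$ or on the monodromy.

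\begin{rems}
\begin{itemize}
\item[(1)] The units $x$ and $1-x$ show that Theorem \ref{main} fails for $m=p=1$.
\item[(2)] The hypothesis on $p$ always holds if $n\leq 2$. The first case it excludes is $\CH^3(X,2)$ for threefolds. In the excluded range we obtain Theorem \ref{main} only for $\dim\Xi=1$, from Theorem \ref{tame}(3).
\item[(3)] The proof uses that a relation between cycles is seen by the regulators at all places. For $\dim\Xi>1$ we do not prove the purely Hodge-theoretic variant, in which one assumes only $\AJ(\xi_s)=0$ for a single complex embedding.
\end{itemize}
\end{rems}

Theorem \ref{main} follows from Theorem \ref{tame}(2) and a height bound (Theorem \ref{height}). The latter rests on a positivity property of the regulator. The hypothesis on $p$ gives $F^0\VV=0$. Each $a\in\Xi_\RR$ then has a unique lift $\nu_a$ to $F^0\EE$, which is holomorphic, and $\Ima\nu_a$ is a section of $\VV_\RR$ with zero set $Z_a$. Let $r_j$, $1\leq j\leq m$, be its component of type $(-j,j-m-1)$, and let $\|\cdot\|$ be the Hodge norm of a polarization.

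\begin{theor}\label{psh}
Let $\EE$ be an extension with $F^0\VV=0$ and let $a\in\Xi_\RR$. The function
$$\psi_a:=\Big(1+\sum_{j=1}^m\binom{m-1}{j-1}\|r_j\|^2\Big)^{1/(m+1)}$$
is plurisubharmonic on $S$. It is strictly plurisubharmonic at every point where $\nabla\nu_a:T_sS\to\VV_{s,\CC}$ is injective.
\end{theor}

The exponent $1/(m+1)$ makes $\psi_a$ grow logarithmically at infinity. It is the exponent which appears in Kato's heights of mixed motives \cite{Kato}. Deducing a height inequality from the non-degeneracy of a semipositive form is familiar from \cite{DGH} and \cite{GZ}, and the compactness argument with real coefficients goes back to Habegger \cite{Ha}.

\subsection{Symbols on curves}
Fix $r,s\geq1$. For $\alpha\in\CC^{r+1}$, $\beta\in\CC^{s+1}$ and $t\in\CC$, let $X_{\alpha,\beta,t}\subset\PP^1\times\PP^1$ be the curve
$$\prod_{i=0}^r(x-\alpha_i)\prod_{j=0}^s(y-\beta_j)=t\;.$$
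For general parameters it is smooth of genus $rs$, and it carries the symbols
$$\xi_{ij}:=\Big\{\frac{x-\alpha_i}{x-\alpha_0},\frac{y-\beta_j}{y-\beta_0}\Big\},\qquad 1\leq i\leq r,\quad 1\leq j\leq s\;.$$
These curves belong to the families of Liu and de Jeu \cite{LdJ}, who use the asymptotics of the regulator to prove independence for small $t$.

\begin{theor}\label{symbols}
There is a non-zero polynomial $\Delta(\alpha,\beta,t)$ such that the $rs$ symbols $\xi_{ij}$ are linearly independent in $K_2(X_{\alpha,\beta,t})\otimes\QQ$ whenever $\Delta(\alpha,\beta,t)\neq0$.
\end{theor}

\section{Preliminaries}

\subsection{The class of an extension}
Let $\cl:\Xi\to H^1(S,\VV)$ be the connecting map of \eqref{ext}. By \cite{Sa} it is a morphism of mixed Hodge structures, and the monodromy invariants of $\EE$ form a constant subvariation (theorem of the fixed part). The local system $\VV$ is semisimple and its isotypic components over $\QQ$ are subvariations \cite[\S4.2]{De}, \cite[\S7]{Schmid}.

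\begin{lem}\label{fixed}
\begin{itemize}
\item[(1)] If $F^0\VV=0$ and $a\in\Xi_\RR$, then $\cl(a)=0$ if and only if $\nabla\nu_a=0$.
\item[(2)] If $\VV$ has trivial monodromy, then $\cl=0$ and $\EE$ is constant.
\end{itemize}
\end{lem}

\begin{proof}
(1) A flat lift of $a$ kills $\cl(a)$. Conversely, if $\cl(a)=0$ then $a$ lifts to $H^0(S,\EE_\CC)$, hence by strictness to $F^0H^0(S,\EE_\CC)$. This lift is $\nu_a$.

(2) The weights of $H^1(S,\QQ)\otimes\VV_s$ are at most $1-m<0$, so $\cl=0$. Thus $\EE$ has trivial monodromy, and the theorem of the fixed part applies.
\end{proof}

\subsection{Behaviour at the boundary}\label{boundary}
Let $\ol S$ be a smooth compactification of $S$ with simple normal crossing boundary, and assume that the local monodromy is unipotent. Near a point of $\ol S$ choose coordinates $(t_j)_{j\in I}$, $w$, in which the boundary is $\prod t_j=0$. Write $t_j=e^{2\pi iz_j}$ and $y_j=-\log|t_j|$. Let $V\subset E$ be the spaces of multivalued flat sections of $\VV\subset\EE$, let $N_j$ be the logarithms of monodromy, and set $N_y:=\sum y_jN_j$. All estimates are understood on a slightly smaller polydisk, with $0\leq\Reel z_j\leq 1$.

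By admissibility \cite{Ka86} the Hodge filtration extends to the canonical extension, strictly compatibly with the weight filtration. Thus
\begin{equation}\label{orbit}
F(z,w)=\exp(N_z)\,\Phi(t,w)
\end{equation}
with $\Phi$ holomorphic on the polydisk. If $F^0\VV=0$ then
\begin{equation}\label{orbit2}
\nu_a=\exp(N_z)\,\eta_a(t,w)\;,
\end{equation}
where $\eta_a$ is holomorphic on the polydisk, is linear in $a$, and lifts $a$. In this case $\VV$ has at most $m$ Hodge types, so the monodromy theorem \cite[(6.1)]{Schmid} gives $N_y^m=0$ on $V$ for positive integral $y$, hence for all $y$. Therefore $N_y^{m+1}=0$ on $E$, and $N_y^m$ induces a map $\Xi\to V$.

Let $W(N)$ denote the monodromy filtration centred at $0$. The filtration $W(N_y)$ depends only on the support of $y\in\RR^I_{\geq0}$. We use the following norm estimate.

\begin{theor}[{\cite[Theorem 5.21]{CKS}, \cite[Theorem 3.4.1]{Ka85}}]\label{norm}
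Consider a polarized variation of pure Hodge structures on the sector $y_1\geq\dots\geq y_r\geq c$, and put $y_{r+1}=1$. A flat section $v\in\bigcap_jW_{l_j}(N_1+\dots+N_j)$ satisfies $\|v\|^2\ll\prod_j(y_j/y_{j+1})^{l_j}$, uniformly in $w$.
\end{theor}

Applied to $\operatorname{End}\VV$, it shows that each $y_jN_j$ is bounded on $V$ for the Hodge norm. So is $N_z$.

\subsection{Ax--Schanuel}
Let $\EE$ be an extension on a smooth connected variety $Y$, and let $\G$ be the identity component of the Zariski closure of its monodromy. The period map $\tilde\Phi$ on the universal cover of $Y$ takes its values in a single $\G(\CC)$-orbit $\check D$ of filtrations. We need the following special case of the Ax--Schanuel theorem.

\begin{theor}[\cite{Chiu}, \cite{GK}]\label{AS}
Let $A\subset\check D$ be a closed algebraic subvariety of pure codimension $c$, and let $L$ be an irreducible component of $\tilde\Phi^{-1}(A)$. If the image of $L$ in $Y$ is Zariski dense, then $L$ has codimension $c$.
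\end{theor}

\subsection{Arithmetic extensions}\label{arith}
Let $k\subset\oQ\subset\CC$ be a number field and $S$ a smooth geometrically connected quasi-projective $k$-variety.

\begin{defi}\label{defarith}
An \emph{arithmetic extension} $\EE$ of $\Xi$ on $S$ consists of:
\begin{itemize}
\item[(a)] for each $\sigma:k\to\CC$, an extension $\EE_\sigma$ of $\Xi$ by $\VV_\sigma$ on $S_\sigma$, with $F^0\VV_\sigma=0$;
\item[(b)] for $\ell\in\{2,3\}$, an exact sequence $0\to\VV_\ell\to\EE_\ell\to\Xi\otimes\QQ_\ell\to0$ of lisse sheaves on a model of $S$ over some $\cO_k[1/N]$;
\item[(c)] isomorphisms $\EE_\sigma\otimes\QQ_\ell\simeq\EE_\ell|_{S_\sigma}$ inducing the identity on $\Xi\otimes\QQ_\ell$.
\end{itemize}
For every closed point $s$ and every finite place $v\nmid\ell$ of $k(s)$, we require that inertia acts quasi-unipotently on $\VV_{\ell,s}$, with a monodromy operator whose $m$-th power is zero.

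A pair $(b,s)\in\Xi\times S(\oQ)$ is \emph{degenerate} if every complex point of every $S_\sigma$ above $s$ lies in $Z_b$, and if for all $\ell$ and $v$ as above some lift of $b$ to $\EE_{\ell,s}$ is fixed by an open subgroup of inertia.
\end{defi}

When no embedding is mentioned we use $k\subset\CC$. Degeneracy is preserved by enlarging $k$, by pull-back and by passing to a quotient.

Suppose that $\cX\to S$ and $\Xi\subset\CH^p(\cX,m)$ are defined over $k$, with $p\leq m$ or $p>n$. After shrinking $S$ they define an arithmetic extension, as we now recall from \cite{Bl}, \cite{DS}, \cite{Scholl}. Represent a basis of $\Xi$ by cycles on $\cX\times\square^m$ with zero faces, and let $Z$ be the union of their supports. For a general fibre $X$, the localization sequence in cohomology relative to $X\times\partial\square^m$, with coefficients $\QQ(p)$, reads
$$0\lo H^{2p-m-1}(X)\lo H^{2p-1}(X\times\square^m\smallsetminus Z,\partial)\lo H^{2p}_Z(X\times\square^m,\partial)\lo H^{2p-m}(X)\;.$$
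The last map kills the cycle classes for reasons of weight. Pulling back to $\Xi$ gives \eqref{ext} in each realization, and the extension class is the Abel--Jacobi map. Over a dense open set these groups form admissible variations and lisse sheaves, compatibly with base change.

Put $i=2p-m-1$. The hypothesis on $p$ says that $\min(i,2n-i)\leq m-1$, so $F^0\VV=0$. The monodromy operator on $H^i$ of a smooth projective variety over a local field has vanishing $(i+1)$-st power, by \cite{dJ} and the weight spectral sequence \cite{RZ}. With Poincar\'e duality this gives the condition on inertia. Finally, if $\xi_s=0$ then $(\xi,s)$ is degenerate.

\section{Proof of Theorem \ref{tame}}

\subsection{The locus $Z_a$ is complex analytic}
Since the weight of $\VV$ is less than $-2$, we have
\begin{equation}\label{gap}
\VV_{s,\RR}\cap F^{-1}\subset F^{-1}\VV_s\cap\ol{F^{-1}\VV_s}=0\;.
\end{equation}
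Trivialize the local systems on a small ball, and fix a real lift $e\in E_\RR$ of $a$. The $\RR$-linear maps $V_\RR\to E_\CC/F^0_s$ are injective and depend real analytically on $s$. A point $s$ lies in $Z_a$ if and only if the class of $e$ lies in the image. Hence $Z_a$ is a closed real analytic set, and the real lift $x(s)\in F^0_s$ is unique and real analytic on $Z_a$.

Differentiate $x$ along a $C^1$ path in $Z_a$. The derivative lies in $V_\RR$, and it lies in $F^{-1}$ by Griffiths transversality. It vanishes by \eqref{gap}. Real analytic sets are locally connected by piecewise $C^1$ paths, so $x$ is locally constant. Near $s_0\in Z_a$ we therefore have $Z_a=\{s\,|\,x(s_0)\in F^0_s\}$, which is complex analytic. Rationality of $x$ is a locally constant condition, so (3) will follow from (1).

\subsection{The family of loci is definable}
We claim that $\{(a,s)\,|\,s\in Z_a\}$ is definable in the o-minimal structure $\RR_{\mathrm{an},\exp}$. This can be checked on a finite \'etale cover, so we may assume that the local monodromy is unipotent. Then $S$ is covered by the images of finitely many regions as in \S\ref{boundary}. On each of them the map $(z,w)\mapsto(t,w)$ is definable. By \eqref{orbit} so is $F(z,w)$, because $\exp(N_z)$ is polynomial and $\Phi$ is restricted analytic; this is the argument of \cite[\S4.2]{BKT}. The existence of a real lift of $a$ to $F^0$ is a semi-algebraic condition on $(a,F)$, and the claim follows.

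By \cite[Theorem 4.4, Corollary 4.5]{PS}, a closed complex analytic subset of an algebraic variety which is definable in an o-minimal structure is algebraic. This proves (1).

By o-minimality, the number of connected components of $Z_a\cap\Lambda$ is bounded uniformly in $a$ and in the linear subspace $\Lambda\subset\PP^M$. For general $\Lambda$ of codimension $e$, the number of isolated points of $Z_a\cap\Lambda$ is the sum of the degrees of the $e$-dimensional components of $Z_a$. This proves (2). \qed

\section{Finiteness of the relations}

\subsection{Reduction of Theorem \ref{main} to a statement over number fields}

\begin{theor}\label{nondense}
Let $\EE$ be an arithmetic extension on $S$. The points $s\in S(\oQ)$ which belong to a degenerate pair $(b,s)$ with $\cl(b)\neq0$ are not Zariski dense in $S$.
\end{theor}

Let us deduce Theorem \ref{main}. By noetherian induction it suffices to find the open stratum. Spread out $(\cX\to S,\Xi)$ to data over a smooth irreducible $\oQ$-variety $S'$, so that $S$ is the fibre of a morphism $S'\to T$ over a complex point which is generic in $T$. By \S\ref{arith} and Theorem \ref{nondense}, there is a dense open $U'\subset S'$ which carries the arithmetic extension and on which every degenerate pair $(b,s)$ has $\cl(b)=0$. Its trace $U$ on $S$ is dense.

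Suppose that $\xi_s=0$ with $s\in U(\CC)$, and let $Y\subset U'$ be the $\oQ$-Zariski closure of $s$. Rational higher Chow groups inject under field extensions. Hence $\xi$ vanishes over the generic point of $Y$, thus over a dense open subset of $Y$, thus at some point of $U'(\oQ)$. So $\cl(\xi)=0$, and $\nu_\xi$ is flat by Lemma \ref{fixed}(1). Being rational at $s$, it is rational on all of $U$. This proves Theorem \ref{main}.

A normal function is locally represented by a holomorphic section of $\VV\otimes\cO/F^0$. If it vanishes on $U$, then by Baire's theorem this section is the image of a single flat rational section, so the normal function vanishes on $S$. Corollary \ref{specialization} follows.

\subsection{The level sets of a normal function}

\begin{lem}\label{level}
Let $\EE$ be an extension with $F^0\VV=0$ on a smooth connected variety $Y$, and let $a\in\Xi_\RR$. If $\nu_a$ is flat along a Zariski dense irreducible analytic germ in $Y$, then $\nu_a$ is flat.
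\end{lem}

\begin{proof}
The group $\G$ acts on the affine space of lifts of $a$ to $E_\CC$. Sending a filtration to the lift of $a$ which lies in $F^0$ defines an equivariant morphism from $\check D$ onto an orbit $O$. Its fibres have pure codimension $\dim O$, and its composite with $\tilde\Phi$ is $\nu_a$. By Theorem \ref{AS}, some fibre of $\nu_a:\tilde Y\to O$ has a component of codimension $\dim O$. Hence $\nu_a$ is a submersion at some point $y$, and Griffiths transversality gives $T_{\nu_a(y)}O\subset F^{-1}\VV_y$.

The kernel $K$ of $\G\to\mathbf{GL}(V)$ is a vector subgroup of $\operatorname{Hom}(\Xi,V)$ defined over $\QQ$. The orbit $O$ is stable under translation by the real subspace $\{u(a)\,|\,u\in K(\RR)\}$, which is therefore zero by \eqref{gap}. So $\G$ acts on the lifts of $a$ through the reductive group $\G/K$, and it has a fixed point. Thus $\cl(a)$ vanishes on a finite \'etale cover of $Y$, hence on $Y$. We conclude by Lemma \ref{fixed}(1).
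\end{proof}

\begin{prop}\label{fibration}
Let $S$ be defined over $\oQ$. Let $\EE$ be an extension on $S_\CC$ of $\Xi$ by a variation $\UU$ which is isotypic as a $\QQ$-local system, with $F^0\UU=0$. Let $a\in\Xi_\RR$ with $\cl(a)\neq0$. There is a dominant rational map $\pi:S\dashrightarrow B$ over $\oQ$, with $\dim B>0$ and irreducible general fibre, such that:
\begin{itemize}
\item[(1)] $\ker\nabla\nu_a=\ker d\pi$ at a general point;
\item[(2)] $\UU$ has trivial monodromy on a general fibre of $\pi$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{orbit2} and GAGA, $\nabla\nu_a$ is an algebraic $1$-form with values in $\UU\otimes\cO$. It is non-zero by Lemma \ref{fixed}(1). Where its rank is maximal, its kernel $\cF$ is a foliation whose leaves are the level sets of $\nu_a$. Apply Lemma \ref{level} to the smooth locus of the Zariski closure of a leaf. It shows that this closure is tangent to $\cF$, so every leaf is algebraic. Since the Chow variety has only countably many components, $\cF$ is defined by a rational map $\pi$ over $\CC$ with irreducible general fibre.

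Shrink $S_\CC$ so that $\pi$ is a smooth topological fibration with $\ker d\pi=\cF$. Let $X$ be a non-zero tangent vector of the base. Differentiating $\nu_a$ along lifts of $X$ gives a well defined non-zero section of $\UU_\CC$ on the corresponding fibre. It is flat, because in a flat trivialization $\nu_a$ is locally a pull-back from the base. The fundamental group of the fibre has normal image in $\pi_1(S)$, so its invariants form a non-zero $\QQ$-local subsystem of $\UU$. As $\UU$ is isotypic, we obtain (2).

It remains to descend $\pi$. Let $\tau\in\Aut(\CC/\oQ)$. The lisse sheaf $\UU\otimes\QQ_\ell$ comes from $S_{\oQ}$, so it is also trivial on the general fibres of $\pi^\tau$. By Lemma \ref{fixed}(2) these fibres are tangent to $\cF$. Comparing ranks gives $\cF^\tau=\cF$. Hence $\cF$ is defined over $\oQ$, and so is its field of rational first integrals.
\end{proof}

\subsection{Proof of Theorem \ref{nondense} assuming a height bound}

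\begin{defi}\label{model}
A \emph{good model} of an arithmetic extension on $S$ is a regular projective flat $\cO_k$-scheme $\ol\cS$ with a strict normal crossing divisor $\cD$ such that:
\begin{itemize}
\item[(a)] $S$ is the generic fibre of $\ol\cS\smallsetminus\cD$;
\item[(b)] each $\EE_\ell$ is lisse on $\ol\cS\smallsetminus\cD$ and has a lattice which is constant modulo $\ell^2$;
\item[(c)] every non-empty intersection of horizontal components of $\cD$ is irreducible and flat over $\cO_k$.
\end{itemize}
\end{defi}

A good model exists after enlarging $k$ and replacing $S$ by a generically finite cover. Indeed, first pass to a finite \'etale cover which trivializes the lattices modulo $\ell^2$. Then apply \cite[Theorem 8.2]{dJ} to a compactification of a model on which the sheaves are lisse. This gives everything but the irreducibility in (c), which we obtain by blowing up the horizontal strata in order of increasing dimension.

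\begin{theor}\label{height}
Let $\EE$ be an arithmetic extension on $S$ with a good model, and let $h$ be a height attached to an ample line bundle on $\ol S:=\ol\cS_k$. Let $a\in\Xi_\RR$, and assume that $\dim S>0$ and that $\nabla\nu_a$ is injective at some point of $S(\CC)$. Then there are a neighbourhood $\Omega$ of $a$, a dense open $U\subset S$ and a constant $C$ such that $h(s)\leq C$ for every degenerate pair $(b,s)$ with $b\in\Omega$ and $s\in U(\oQ)$.
\end{theor}

This is proved in \S\ref{bounded}.

\begin{proof}[Proof of Theorem \ref{nondense}]
Suppose the theorem fails. Then there are degenerate pairs $(b_i,s_i)$ with $\cl(b_i)\neq0$ such that the sequence $(s_i)$ is \emph{generic}: each proper closed subset contains only finitely many of its terms. We are free to enlarge $k$, to shrink $S$ and to pass to subsequences.

\medskip\noindent\textbf{Step 1:} \emph{we may assume that $b_i\to a\in\Xi_\RR$ with $\cl(a)\neq0$.}
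In every realization, divide $\EE$ by its invariants under the geometric fundamental group. This gives an arithmetic extension of $\Xi/\ker\cl$ by $\VV/\VV^{\pi_1}$. Its class map is injective, because $\cl$ has no component in $H^1(S,\VV^{\pi_1})$ by Lemma \ref{fixed}(2). Rescale the images of the $b_i$ by rational numbers so that they have sup norm $1$, and take a convergent subsequence.

\medskip\noindent\textbf{Step 2:} \emph{we may assume that $\nabla\nu_a$ is generically injective.}
Choose an isotypic component $\UU$ of $\VV$ in which $\cl(a)$ has non-zero image. Apply Proposition \ref{fibration} to the push-out of $\EE$ to $\UU$. We may assume that $\pi:S\to B$ is a smooth morphism over $k$, and a topological fibration with connected fibres for every $\sigma$.

In every realization let $\VV'$ be the coinvariants of $\VV$ under the geometric fundamental group of the fibres, and let $\EE'$ be the push-out of $\EE$ to $\VV'$. The kernel of $\VV_\sigma\to\VV'_\sigma$ is a sum of isotypic components, so $\EE'$ is an arithmetic extension. Moreover $\UU$ is a summand of $\VV'$. By Lemma \ref{fixed}(2) each $\EE'_\sigma$ is constant on the fibres of $\pi$. Hence $\EE'_\ell$ is geometrically constant on each closed fibre, that is, pulled back from the point of $B$. So the degeneracy of $(b,s)$ for $\EE'$ depends only on $b$ and $\pi(s)$.

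Choose a smooth connected locally closed $T\subset S$ which is \'etale over $B$ and passes through a general point of $S$. For large $i$, replace $s_i$ by a point of $T$ above $\pi(s_i)$. The new sequence is generic in $T$, the pairs are degenerate for $\EE'|_T$, and $\nabla\nu_a$ is generically injective on $T$.

\medskip\noindent\textbf{Step 3:} \emph{conclusion.}
Lift the $s_i$ to a generically finite cover which has a good model, and embed $\ol S$ in $\PP^M_k$. By Theorem \ref{height} the heights $h(s_i)$ are bounded.

For large $i$ we have $\cl(b_i)\neq0$, so $Z_{b_i}\neq S_\CC$ by Theorem \ref{tame}(1). An irreducible projective variety of degree $e$ is cut out, as a set, by forms of degree $e$. By Theorem \ref{tame}(2) there is thus an integer $\delta$, independent of $i$, such that $Z_{b_i}$ lies in a hypersurface of degree $\delta$ which does not contain $S$.

Let $R$ be the degree $\delta$ part of the homogeneous coordinate ring of $\ol S$. Let $R_i\subset R\otimes\oQ$ be the subspace of forms vanishing at all conjugates of $s_i$ over $k$. These conjugates lie in $Z_{b_i}$, so $R_i\neq0$. The space $R_i$ is defined over $k$. Its annihilator is spanned by at most $\dim R$ evaluation functionals, each of bounded height, so $R_i$ has bounded height in the Grassmannian. By Northcott's theorem there are only finitely many $R_i$. Hence infinitely many $s_i$ lie on one proper closed subset of $S$, a contradiction.
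\end{proof}

\section{Bounded height}\label{bounded}

\subsection{The regulator is plurisubharmonic: proof of Theorem \ref{psh}}
Restrict to a holomorphic disk with coordinate $z$. Write
$$\nabla_z=D_z+\theta,\qquad\nabla_{\bar z}=D_{\bar z}+\theta^*,$$
where $D$ is the Chern connection of the Hodge bundles, $\theta$ is the holomorphic Higgs field and $\theta^*$ is its adjoint. Complex conjugation preserves $D$ and the Hodge norm, exchanges $\theta$ and $\theta^*$, and sends $r_j$ to $r_{m+1-j}$.

Put $u_j:=D_zr_j$ for $1\leq j\leq m$, and $u_{m+1}:=0$. The section $\nabla_z\Ima\nu_a=\frac1{2i}\nabla_z\nu_a$ is holomorphic and lies in $F^{-1}\VV=\VV^{-1,-m}$. Comparing types gives
$$u_1=\tfrac1{2i}\nabla_z\nu_a,\qquad \theta r_j=-u_{j+1}\quad(1\leq j\leq m)\;.$$
Conjugating, we get $D_{\bar z}r_{j-1}=-\theta^*r_j$ for $2\leq j\leq m$, and $\|\theta^*r_j\|=\|u_{m+2-j}\|$ for $1\leq j\leq m$. It follows that $D_{\bar z}u_j=\theta\theta^*r_j$; for $j=1$ both sides vanish.

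Let $w_j:=\binom{m-1}{j-1}$ and $\rho:=\sum_jw_j\|r_j\|^2$. Since $w_j=w_{m+1-j}$, we find
\begin{align*}
\rho_z&=2\sum_jw_j\langle u_j,r_j\rangle\;,\\
\rho_{z\bar z}&=2\sum_jw_j\big(\|u_j\|^2+\|u_{m+2-j}\|^2\big)=2\sum_j\binom m{j-1}\|u_j\|^2\;.
\end{align*}
Now $w_j=\binom m{j-1}\frac{m+1-j}m$. The Cauchy--Schwarz inequality gives
$$|\rho_z|^2\leq2\rho_{z\bar z}\sum_jw_j\frac{m+1-j}m\|r_j\|^2=\frac{m+1}m\,\rho\,\rho_{z\bar z}\;,$$
where the equality follows by averaging the terms $j$ and $m+1-j$. Therefore
$$(m+1)(1+\rho)^{2-\frac1{m+1}}\,(\psi_a)_{z\bar z}=(1+\rho)\rho_{z\bar z}-\frac m{m+1}|\rho_z|^2\geq\rho_{z\bar z}\geq\tfrac12\|\nabla_z\nu_a\|^2\;.$$
This proves Theorem \ref{psh}. \qed

\subsection{The residue cone}
From now on we are in the situation of Theorem \ref{height}. Let $D=\sum_{j\in J}D_j$ be the generic fibre of $\cD$, and put $D_I:=\bigcap_{j\in I}D_j$. We only consider subsets $I\subset J$ with $D_I\neq\emptyset$, and we view $\RR^I$ as a subspace of $\RR^J$. By Definition \ref{model}(b) the local monodromy is unipotent.

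Choose an embedding $\sigma$ and a complex point lying on exactly the $D_j$ with $j\in I$. By \S\ref{boundary} we have a polynomial map
$$\Xi\times\QQ^I\lo V,\qquad(b,y)\longmapsto N_y^mb\;.$$
Let $\Pi_I$ be the $\QQ$-span of its coordinates. The space $\Pi_I\otimes\QQ_\ell$ is obtained in the same way from the inertia action on $\EE_\ell$ at the generic point of $D_I$. Hence $\Pi_I$ depends neither on $\sigma$ nor on the point. For $I'\subset I$ it restricts to $\Pi_{I'}$.

Let $P_I(b,y)$ be a vector whose entries form a basis of $\Pi_I$. It is linear in $b$ and homogeneous of degree $m$ in $y$. The \emph{residue cone} of $a$ is the closed cone
$$C_a:=\bigcup_I\{y\in\RR^I_{\geq0}\;|\;P_I(a,y)=0\}\subset\RR^J\;.$$

\begin{lem}\label{growth}
In the coordinates of \S\ref{boundary}:
\begin{itemize}
\item[(1)] $\psi_a\ll1+|y|$;
\item[(2)] if $y^0\in C_a\cap\RR^I$, then $\psi_a\ll\lambda^{m/(m+1)}$ on the regions $y=\lambda y^0+O(1)$, as $\lambda\to\infty$.
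\end{itemize}
\end{lem}

\begin{proof}
Let $e\in E_\RR$ lift $a$. Since $N_z$ is bounded on $V$ for the Hodge norm, \eqref{orbit2} gives
$$\|\Ima\nu_a\|\leq\|\nu_a-e\|\ll\|\eta_a-e\|+\|N_z\eta_a\|\;.$$
The vectors $\eta_a-e$ and $N_j\eta_a$ stay in a bounded subset of $V_\CC$. By Theorem \ref{norm} the Hodge norm on such a subset is $O((1+|y|)^{(m-1)/2})$. Hence $\|\Ima\nu_a\|^2\ll(1+|y|)^{m+1}$, which is (1).

For (2) we may assume $y^0\neq0$. Put $N:=N_{y^0}$. Then $N_z\eta_a$ is the sum of $\frac{i\lambda}{2\pi}N\eta_a$ and a vector in a bounded subset of $V_\CC$. As $N^m=0$ on $V$ and $y^0\in C_a$, we have
$$N\eta_a\in\ker(N^{m-1}|_V)=W_{m-2}(N)\;.$$
On our region the coordinates $y_j$ in the support of $y^0$ are comparable to $\lambda$, and the others are bounded. So Theorem \ref{norm} gives $\|N\eta_a\|^2\ll\lambda^{m-2}$, and $\|\Ima\nu_a\|^2\ll\lambda^m$.
\end{proof}

\subsection{Sections without poles along the residue cone}
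Let $\cL$ be a line bundle on $\ol S$ and $g$ an algebraic section of $\cL$ on $S_\CC$. At a point of $\ol S(\CC)$ we expand $g=\sum_{\alpha\in\ZZ^I}g_\alpha(w)t^\alpha$. We call $g$ \emph{$a$-regular} if, at every point, each exponent with $g_\alpha\neq0$ satisfies
\begin{equation}\label{dual}
\alpha\cdot y\geq0\qquad\textnormal{for all }y\in C_a\cap\RR^I\;.
\end{equation}
Equivalently, $g$ lies in the module generated over the completed local ring by the monomials $t^\alpha$ satisfying \eqref{dual}. This condition does not depend on the coordinates or on the trivialization of $\cL$.

\begin{prop}\label{section}
Every line bundle $\cL$ on $\ol S$ has a non-zero $a$-regular section on $S$ defined over $k$.
\end{prop}

\begin{proof}
The $a$-regular sections with a given bound on their poles form a finite dimensional complex vector space which is stable under $\Aut(\CC/k)$. It thus suffices to work over $\CC$. Let $d:=\dim S$. Write
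$$\cL\simeq K_{\ol S}(D)\otimes\cM(-H)\;,$$
where $\cM$ is ample and $H$ is a smooth very ample divisor containing no component of any $D_I$. Fix a smooth metric of positive curvature on $\cM$. For an integer $q>0$, let $\cH_q$ be the space of holomorphic $\cM$-valued $d$-forms $u$ on $S$ with
$$\int_S|u|^2e^{-q\psi_a}<\infty\;.$$
By Lemma \ref{growth}(1) these forms are algebraic, with poles of order $O(q)$ along $D$.

\medskip\noindent\textbf{Claim 1:} \emph{each $u\in\cH_q$ is an $a$-regular section of $K_{\ol S}(D)\otimes\cM$.}

Write $u=\sum u_\alpha(w)t^\alpha\,\frac{dt}t\wedge dw$, and let $y^0\in C_a\cap\RR^I$. For a large constant $c$, consider the region $c\leq y_j-\lambda y^0_j\leq c+1$, $j\in I$, with $w$ in a fixed ball. By Lemma \ref{growth}(2) the integral of $|u|^2$ over this region is at most $e^{o(\lambda)}$. If $u_\alpha\neq0$, Parseval's identity shows that the integral is $\gg e^{-2\lambda\alpha\cdot y^0}$. Hence $\alpha\cdot y^0\geq0$.

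\medskip\noindent\textbf{Claim 2:} \emph{$\dim\cH_q\gg q^d$ for large $q$.}

By Theorem \ref{psh}, $\psi_a$ is strictly plurisubharmonic on some coordinate ball $|\zeta|<1$ in $S$. Let $\chi\geq0$ be a smooth function with compact support in this ball, equal to $1$ near $0$. For small $\delta>0$, the function $\varphi:=\psi_a+\delta\chi\log|\zeta|^2$ is plurisubharmonic on $S$, and $\varphi\leq\psi_a$.

Let $u_0$ be a holomorphic $\cM$-valued $d$-form on the ball. We use the H\"ormander--Demailly theorem \cite{Dem}: on a Stein manifold, a $\bar\partial$-closed $(d,1)$-form with values in a positively curved line bundle, square integrable against a plurisubharmonic weight and the curvature metric, has a square integrable primitive. On an affine open set containing the ball, this gives $v$ with
$$\bar\partial v=\bar\partial(\chi u_0),\qquad\int|v|^2e^{-q\varphi}<\infty\;.$$
The holomorphic form $\chi u_0-v$ is locally square integrable on $S$, so it extends to an element of $\cH_q$. Near $\zeta=0$ the form $v$ is holomorphic and vanishes to order greater than $q\delta-d$. So $\cH_q$ surjects onto the jets of order $\lfloor q\delta\rfloor-d$ at $0$, and the claim follows.

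\medskip
The restrictions of the elements of $\cH_q$ to $H$ span a space of dimension $O(q^{d-1})$. For large $q$, some non-zero $u\in\cH_q$ therefore vanishes on $H$. Let $s_H$ be an equation of $H$. Then $g:=u/s_H$ is a section of $\cL$ on $S$. For $y\in\RR^I_{\geq0}$, the function $\min\{\alpha\cdot y\,|\,g_\alpha\neq0\}$ of $g$ is a valuation. It vanishes on $s_H$, because $H$ contains no component of $D_I$. Hence $g$ is $a$-regular by Claim 1.
\end{proof}

\subsection{Degenerate points lie near the residue cone}
We normalize absolute values on number fields so that they extend the usual ones on $\QQ$. An \emph{adelic constant} is a family of real numbers $c_v\geq0$ which depend only on the place of $\QQ$ below $v$ and vanish for almost all such places. We let adelic constants change from line to line; they never depend on $s$.

For $s\in S(\oQ)$ and a place $v$ of $k(s)$, let $y_v(s)\in\RR^J_{\geq0}$ be the vector of local Weil functions of the $D_j$. We define them by the model $\ol\cS$ at the finite places, and by hermitian metrics at the archimedean ones.

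\begin{prop}\label{near}
For every $\epsilon>0$ there are a neighbourhood $\Omega$ of $a$ and an adelic constant such that
$$\dist(y_v(s),C_a)\leq\epsilon\,|y_v(s)|+c_v$$
for all degenerate pairs $(b,s)$ with $b\in\Omega$ and all places $v$ of $k(s)$.
\end{prop}

\begin{proof}
Let $b$ range over a bounded set. We first find $I$ and $y\in\RR^I_{\geq0}$ with
\begin{equation}\label{approx}
|y-y_v(s)|\leq c_v,\qquad|P_I(b,y)|\leq c_v(1+|y|)^{m-1}\;.
\end{equation}

\medskip\noindent\emph{Archimedean places.}
Cover each $\ol S_\sigma(\CC)$ by finitely many polydisks as in \S\ref{boundary}, and let $y$ be the vector of logarithmic coordinates of $s$. By degeneracy $\nu_b$ is real at $s$. By \eqref{orbit2} this means
$$\exp\big(\tfrac i\pi N_y\big)\eta_b=\ol{\eta_b}\;.$$
Apply $N_y^{m-1}$ and use $N_y^{m+1}=0$. We get $\frac i\pi N_y^mb=N_y^{m-1}(\ol{\eta_b}-\eta_b)$, which gives \eqref{approx} because $\eta_b$ is bounded.

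\medskip\noindent\emph{Finite places.}
Let $p_v$ be the residue characteristic, and choose $\ell\in\{2,3\}$ different from $p_v$. Let $x\in\ol\cS$ be the reduction of $s$ at $v$. Let $I$ index the horizontal components of $\cD$ through $x$, and let $I'$ index the vertical ones. Choose local equations $t_j$ and put $y_j:=-\log|t_j(s)|_v$ for $j\in I\cup I'$. Then $y:=(y_j)_{j\in I}$ is $y_v(s)$. For $j\in I'$ we have $y_j\leq\log p_v$, since $t_j$ divides $p_v$. The set $I'$ is empty for almost all $p_v$.

The monodromy group of $\EE_\ell$ is pro-$\ell$. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the pro-$\ell$ fundamental group of the complement of $\cD$ in the strict henselization at $x$ is $\ZZ_\ell(1)^{I\cup I'}$. Let $N_j$, $j\in I\cup I'$, be the commuting logarithms of its action on $\EE_\ell$. By specialization, up to a common scalar and to conjugation by the monodromy group, they depend only on the stratum of $\cD$ containing $x$. We fix one such tuple for each of the finitely many strata. The tuple $(N_j)_{j\in I}$ is of the same kind for the generic point of $D_I$.

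Inertia at $v$ maps to $\ZZ_\ell(1)^{I\cup I'}$ through the valuations of the $t_j(s)$. So the monodromy operator of $\EE_{\ell,s}$ is a non-zero multiple of
$$N:=\sum_{j\in I\cup I'}\frac{y_j}{\log p_v}N_j\;,$$
whose coefficients are rational. By degeneracy $N$ kills a lift of $b$. Since $N^m=0$ on $\VV_{\ell,s}$, the operator $N^m$ kills every lift of $b$.

Write this out in coordinates, using a fixed linear lifting of $\Xi$. We obtain an identity
$$P_I\Big(b,\frac y{\log p_v}\Big)=R\Big(b,\Big(\frac{y_j}{\log p_v}\Big)_{j\in I\cup I'}\Big)\;.$$
Here $R$ is a vector of polynomials over $\QQ_\ell$ which depends only on $\ell$ and on the stratum. It is linear in $b$ and homogeneous of degree $m$ in the other variables, and each of its monomials involves a variable from $I'$. All the arguments are rational, and so are the coefficients of $P_I$. Applying a $\QQ$-linear retraction $\QQ_\ell\to\QQ$, we may therefore assume that $R$ has rational coefficients. The bound on $(y_j)_{j\in I'}$ now gives \eqref{approx}, with $c_v=0$ if $\cD$ has no vertical component above $p_v$.

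\medskip\noindent\emph{End of the proof.}
By compactness there is $\epsilon'>0$ such that, for all $I$ and $y\in\RR^I_{\geq0}$,
$$|P_I(a,y)|\leq\epsilon'|y|^m\quad\Longrightarrow\quad\dist(y,C_a)\leq\epsilon|y|\;.$$
Choose $\Omega$ so that $|P_I(a-b,y)|\leq\frac{\epsilon'}2|y|^m$ for $b\in\Omega$. By \eqref{approx}, either $|P_I(a,y)|\leq\epsilon'|y|^m$ or $|y|$ is bounded by an adelic constant. In both cases the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{height}}
Let $A$ be the ample line bundle defining $h$, endowed with an adelic metric. Apply Proposition \ref{section} to $\cL=A^{-1}(-D)$, and view the resulting section $g$ as a section of $A^{-1}$ on $S$. Let $U\subset S$ be the locus where $g\neq0$.

Passing from $\cL$ to $A^{-1}$ adds $(1,\dots,1)$ to every exponent. By faithful flatness of completion, $\ol S$ therefore has a finite affine open cover with the following property. Each member meets only the $D_j$ with $j$ in some set $I$, these have equations $t_j$ there, and $g$ is a finite sum $\sum u_\alpha t^\alpha$, where the $u_\alpha$ are regular sections of $A^{-1}$ and
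$$\alpha\cdot y>0\qquad\textnormal{for all non-zero }y\in C_a\cap\RR^I\;.$$
By compactness there is $\epsilon>0$ such that, for each of the finitely many pairs $(I,\alpha)$ which occur and all $y\in\RR^I_{\geq0}$,
\begin{equation}\label{separate}
\alpha\cdot y\leq0\quad\Longrightarrow\quad\dist(y,C_a)\geq2\epsilon|y|\;.
\end{equation}
Let $\Omega$ be the neighbourhood which Proposition \ref{near} attaches to $\epsilon$.

Let $(b,s)$ be degenerate with $b\in\Omega$ and $s\in U(\oQ)$, and let $v$ be a place of $k(s)$. As $\ol S$ is projective, $s$ lies in a member of the cover in which its affine coordinates are at most $e^{c_v}$ at $v$, for an adelic constant $c_v$ \cite[\S\S2.2, 2.6]{BG}. Let $y$ be the projection of $y_v(s)$ to the corresponding $\RR^I$. Then
$$|y-y_v(s)|\leq c_v,\qquad\log\|g(s)\|_v\leq\max_\alpha(-\alpha\cdot y)+c_v\;.$$
If $\alpha\cdot y\leq0$ for some $\alpha$, then \eqref{separate} and Proposition \ref{near} give $2\epsilon|y|\leq\epsilon|y|+c_v$, so $|y|$ is bounded by an adelic constant. In all cases we obtain $\log\|g(s)\|_v\leq c_v$. Since $g(s)$ is a non-zero vector in the fibre of $A^{-1}$,
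$$h(s)=\sum_v\frac{[k(s)_v:\QQ_v]}{[k(s):\QQ]}\log\|g(s)\|_v+O(1)$$
is bounded above. This proves Theorem \ref{height}, and with it Theorems \ref{nondense} and \ref{main}. \qed

\section{Symbols on curves: proof of Theorem \ref{symbols}}
Write $\xi_{ij}=\{f_i,g_j\}$. On $X_{\alpha,\beta,t}$ with $t\neq0$, the zeros and poles of $f_i$ lie above $y=\infty$, where $g_j=1$. Likewise $f_i=1$ at the zeros and poles of $g_j$. So all tame symbols are trivial. By localization the $\xi_{ij}$ come from elements of $\CH^2(\cX,2)$, where $\cX\to S$ is the family over a suitable dense open set of parameters. For a smooth curve, $\CH^2(X,2)$ is a direct summand of $K_2(X)\otimes\QQ$. By Corollary \ref{specialization} it suffices to find one fibre in which the real regulators are independent.

We use the computation of \cite{LdJ}. The real regulator of $\{f,g\}$ is represented by the closed form $\eta(f,g)=\log|f|\,d\arg g-\log|g|\,d\arg f$. Fix general $\alpha$, $\beta$ and a small $\epsilon>0$. For $k,l\geq1$ and small $t$, let $\gamma_{kl}$ be the loop $|x-\alpha_k|=\epsilon$ on the sheet where $y$ is close to $\beta_l$. On this loop $\log|y-\beta_l|=\log|t|+O(1)$, while the logarithms of the moduli of all the other linear factors are bounded. Hence
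$$\int_{\gamma_{kl}}\eta(f_i,g_j)=-2\pi\,\delta_{ik}\delta_{jl}\log|t|+O(1)\qquad(t\to0)\;.$$
This matrix is invertible for small $t$, which proves Theorem \ref{symbols}. \qed

\end{document}
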